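# The evolution equations with a Weiss–Tabor–Carnevale auto-Bäcklund transformation: a classification in all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every order $n\ge2$ and with arbitrary lower-order terms, the polynomial equations $u_t=\partial_x^nu+\cdots$ whose truncated Painlevé expansion is an auto-Bäcklund transformation. We assume that the highest derivative takes part in the leading-order balance. The list consists of the Burgers hierarchy, the Korteweg–de Vries, Sawada–Kotera and Kaup–Kupershmidt hierarchies with their potential forms, and one family containing an arbitrary differential polynomial. That family accounts for every non-integrable case. For multiple poles, only truncation at the constant level can succeed. Compatibility is always decided by one cross-differentiation.

## I. Introduction

The Burgers and Korteweg–de Vries (KdV) equations describe weakly nonlinear waves in fluids and plasmas, and refined models add terms of ever higher order to them. One would like to know which of these models remain integrable. Weiss, Tabor and Carnevale (WTC) [1] found that truncating the Painlevé expansion can produce a Bäcklund transformation. Weiss [2] extended this to the KdV, Sawada–Kotera (SK) and Kaup–Kupershmidt (KK) sequences, using Möbius-invariant equations for the singular manifold; see also [3,4].

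The limits of the method have been studied mainly through examples. Conte [5] gave its invariant form and argued that it is suited to second-order Lax pairs. Pickering [6] analyzed the possible truncation levels. Depireux and Schiff [7] observed that the simplest Bäcklund transformation of the modified KdV equation reflects Möbius invariance rather than integrability. For higher symmetries, Sanders and Wang [8] classified homogeneous equations in all orders. We know of no corresponding classification for the truncation.

Recently, Mohapatra, Kevrekidis and Lafortune [9] proposed an algorithm that tests the compatibility of the truncated system. In six examples they found an auto-Bäcklund transformation exactly for the integrable equations, and only at the constant level. Their recursion has no a priori bound, and some negative answers rest on stopping it after 150 steps.

Our aim is to settle these questions for polynomial evolution equations of arbitrary order. The transformations for the classical members of our list are known [1,2]. What is new is the completeness of the list, the statement about levels, and the resulting one-step test.

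Section II states the theorem and reduces the truncated system to one condition. Section III solves that condition and gives examples. Section IV presents the algorithm, and Section V concludes.

## II. Painlevé truncation and Bäcklund transformation

Write $D=\partial_x$. Let $\mathbb C\{u\}$ be the ring of polynomials in $u,u_x,\dots$, and let $H_*$ be the linearization of $H$. Fix an integer $\beta\ge1$ and give $D^ku$ weight $\beta+k$. We consider
$$u_t=F[u]=D^nu+\cdots,\qquad n\ge2,\tag{1}$$
where $F\in\mathbb C\{u\}$ has no monomial of weight above $n+\beta$. Thus $D^nu$ is a dominant term at a pole of order $\beta$. We write $H^{\rm top}$ for the highest-weight part of $H$.

The truncation at level $N$ is
$$u=\sum_{j=0}^Nu_j\phi^{j-\beta},\qquad u_0\phi_x\ne0,\tag{2}$$
with $u_N\neq0$ if $N>\beta$. Substituting (2) into (1) and equating each power of $\phi$ to zero gives the *WTC system*.

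**Definition.** The truncation is *rigid* if each of $\phi,u_0,\dots,u_N$ satisfies a nontrivial algebraic ODE in $x$, the same for all solutions of the WTC system. Otherwise it is *free*. The truncation at level $\beta$ is a *valid auto-Bäcklund transformation* if, for every local analytic solution $v$ of (1), the WTC system has local solutions with $u_\beta=v$.

A valid truncation is free, because the Cauchy–Kovalevskaya theorem gives solutions $v$ with any prescribed finite $x$-jet.

We label three hierarchies by an integer $h$. Their first nonlinear members are
$$\begin{aligned}
h=4\ (\text{KdV}):&\quad T=u_{xxx}+12uu_x,\\
h=6\ (\text{SK}):&\quad T=u_{5x}+30uu_{xxx}+30u_xu_{xx}+180u^2u_x,\\
h=3\ (\text{KK}):&\quad T=u_{5x}+15uu_{xxx}+\tfrac{75}2u_xu_{xx}+45u^2u_x .
\end{aligned}$$
Let $K_k=DG_k$ be the homogeneous flow of order $k$. Here $k$ is odd for KdV, and $k\equiv\pm1 \pmod 6$ for SK and KK. We use two known facts.

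* **(F1)** The polynomial symmetries of $T$ that do not depend on $x,t$ are the linear combinations of the $K_k$ [8].
* **(F2)** Put $\alpha=2/h-1$ and $q=y_x+y^2$. For each $K_k$ there is $C\in\mathbb C\{q\}$ such that $u=y_x+\alpha q$ maps $y_t=D(Cy-C_x/2)$ to $u_t=K_k$. The induced flow of $q$ is, up to scaling, again in one of the three hierarchies [2,10].

**Theorem.** *For equation (1) the following are equivalent.*

*(a) The truncation at level $\beta$ is free.*

*(b) It is a valid auto-Bäcklund transformation.*

*(c) After an affine change of $u$, the equation belongs to one of these families, where $b$ and the $c_k$ are constants:*

1. *$\beta=1$ and $F=D\sum_{k\ge1}c_k(D+u)^k1+c_0$ (the Burgers hierarchy).*
2. *$\beta=1$ and $F=D(D-2u)\,Q[u_x+u^2]$, with $Q$ a differential polynomial.*
3. *$\beta=1$ and $F=\sum_kc_kG_k[u_x+b]+c_0$, for one of the three hierarchies.*
4. *$\beta=2$ and $F=\sum_kc_kK_k[u]+c_0$, for one of the three hierarchies, with $c_0=0$ unless it is KdV.*

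*Moreover, if $\beta\ge2$, the truncation at every level $N\ne\beta$ is rigid.*

### A. Linearization of a free truncation

Suppose that a truncation is free. We regard $N<\beta$ as level $\beta$ with $u_\beta=0$, and for $\beta=1$ we take $N=1$. The radical differential ideal of the WTC system is a finite intersection of primes. Hence the system has a solution in a differential field $E$ in which some unknown satisfies no algebraic ODE in $x$. The system determines all $t$-derivatives, so we may take $E$ to be generated by the $x$-derivatives of the unknowns.

The WTC system says that (2) remains a solution $U$ when $\phi$ is replaced by $\phi+c$, for any constant $c$. Put $\chi=\phi_x/(\phi+c)$, $p=\phi_{xx}/\phi_x$ and $C=\phi_t/\phi_x$. Then
$$\chi_x=p\chi-\chi^2,\qquad \chi_t=D(C\chi),\qquad p_t=D(D+p)C.\tag{3}$$
We have $U=\sum a_j\chi^{\beta-j}$ with $a_j\in E$ and $a_\beta=v:=u_\beta$. The coefficient of $\chi^{n+\beta}$ in (1) gives $F^{\rm top}[a_0x^{-\beta}]=0$, so $a_0\in\mathbb C^*$. Set
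$$\mathcal L=F^{\rm top}_*[a_0x^{-\beta}]=D^n+\sum_{k\ge\beta}\gamma_kx^{-k}D^{n-k}.$$
Translation invariance gives $\mathcal Lx^{-\beta-1}=0$.

Each $f\in E[\chi]$ has an expansion at a pole. Replace $e\in E$ by $\sum_k(D^ke)X^k/k!$, and replace $\chi$ by the unique solution $X^{-1}+\cdots$ of the first equation in (3). Then $D$ becomes $\partial_X$, and the degree in $\chi$ becomes the pole order. The residue, written $\operatorname{res}$, vanishes on $E$ and on total derivatives.

When $U=v+D^{\beta-1}\chi$, we write its expansion as $D^{\beta-1}W$, with $W=X^{-1}+\sum_{j\ge\beta-1}W_jX^j$. For $\beta=1$ this form is reached by scaling $u$. The coefficient $W_j$ has weight $j+1$, where $p$ has weight 1, and
$$j!\,W_j=D^{j+1-\beta}v+\frac{D^jp}{j+2}+\text{nonlinear terms}.\tag{4}$$

Let $\mathbb P=E((D^{-1}))$ be the skew field of pseudodifferential operators, and let $M=\mathbb P\otimes_{E[D]}\Omega_{E/\mathbb C}$, where $\Omega$ denotes Kähler differentials. In $M$, one has $df\ne0$ exactly when $f$ satisfies no algebraic ODE [11]. Thus $M\ne0$. With $\delta=d\phi/\phi_x$,
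$$d\chi=D(\chi\delta),\qquad dp=D(D+p)\delta,\qquad \partial_t\,dU=F_*[U]\,dU.\tag{5}$$
So $dU$ is a combination of $\chi^{\beta-N},\dots,\chi^{\beta+1}$ whose coefficients span $M$.

Finally, let $\rho_k=\operatorname{Res}F_*^{k/n}$ be the canonical densities [12], where $\operatorname{Res}$ is the coefficient of $D^{-1}$. The density $\rho_k$ has weight at most $k+1$.

**Lemma 1.** *Suppose that $\beta\ge2$, or that $\beta=1$ and the $W_j$ are algebraically dependent in $E$. Then $N=\beta\le2$, the element $dv$ is a basis of $M$, and $U=v+D^{\beta-1}\chi$ after scaling $u$. There is an integer $h>\beta$ such that*
$$dp=(-hD^{1-\beta}+\cdots)\,dv,\qquad \mathcal L\mathcal K=\mathcal KD^n,\qquad \mathcal K=D^{\beta+1}-hD^\beta\circ x^{-1}.\tag{6}$$
*The coefficient of $D^{n-1}$ in $F_*$ is constant, and*
$$\operatorname{res}\rho_k[U]=0\qquad(1\le k<n).\tag{7}$$

*Proof.* For $\lambda\in\operatorname{Hom}_{\mathbb P}(M,\mathbb P)$ put $L_\lambda=\lambda(dU)$. This is nonzero if $\lambda\neq0$. With $\lambda'=\lambda\partial_t-\partial_t\lambda$, equation (5) gives
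$$\partial_tL_\lambda+L_{\lambda'}=F_*[U]L_\lambda .\tag{8}$$
Give $\chi$ and $D$ degree 1, and $E$ degree 0. In leading parts, $E$ commutes with $D$, $\chi$ behaves as $1/x$, and $F_*[U]$ becomes $\mathcal L$. The derivation $\partial_t$ raises degrees by at most $1<n$.

If $L_\lambda$ has degree at most 0, its degree-0 part has the form $\sum_{k=\beta-N}^{\beta+1}w_kx^{-k}D^{-k}$. Applying these parts to $e^x$ gives a nonzero finite-dimensional $E$-space $V\subset e^xE[x^{\pm1}]$. By (8), $\mathcal LV\subset V$.

*Multiple poles.* Let $\beta\geq2$. Then $(\mathcal L-1)(e^xx^i)=e^x(ni\,x^{i-1}+\cdots)$. As $V$ is finite-dimensional, no element of $V$ has a negative highest power of $x$. An element with the least highest power is therefore
$$\Psi=e^x\sum_{k=0}^{\beta+1}w_kx^{-k},\qquad w_0=1,\qquad \mathcal L\Psi=\Psi.$$
The last equation determines $w_k\in\mathbb C$, and gives $nw_1=\gamma_2$, where $\gamma_2=0$ if $\beta\ge3$. By scaling, $\mathcal K=\sum w_kx^{-k}D^{\beta+1-k}$ satisfies $\mathcal L\mathcal K=\mathcal KD^n$.

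As in bispectral theory [13], $\ker\mathcal K$ is stable under $D^n$. Since $D^n$ lowers exponents, it is nilpotent there, and $\ker\mathcal K$ consists of polynomials. The indicial roots of $\mathcal K$ are thus distinct nonnegative integers, with sum $\binom{\beta+1}2-w_1$. If $w_1=0$, then $\mathcal K=D^{\beta+1}$ and $\mathcal L=D^n$, contradicting $\mathcal Lx^{-\beta-1}=0$. Hence $\beta=2$, and the coefficient of $D^{n-2}$ in $F_*$ is $\gamma u+\text{const}$ with $\gamma\ne0$.

If $N>2$, it follows that $F_*[U]$ has a pole at $\chi=0$. The lowest power of $\chi$ in the last equation of (5) then says that a nonzero operator kills a nonzero element of $M$. This is impossible, so $N=2$. Now $\lambda(dv)=0$ forces $w_0=0$ in the leading part of $L_\lambda$, and hence $\lambda=0$. Thus $dv$ is a basis, and $dU=L\,dv$ with $L=1+O(D^{-1})$.

*Simple poles.* Take a relation $f(W_0,\dots,W_m)=0$ with $m$ minimal and of minimal degree in $W_m$. Then $\partial f/\partial W_m\ne0$. By (4), $df=0$ gives $dp=(-h+O(D^{-1}))\,dv$ with $h=m+2$. Again $dv$ is a basis and $L=1+O(D^{-1})$.

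*Both cases.* We have $F_*[U]=LF_*[v]L^{-1}+L_tL^{-1}$, and the last term has negative order. So the coefficient of $D^{n-1}$ is constant. The residue of a commutator is a total derivative [12], so $\rho_k[U]-\rho_k[v]\in DE[\chi]$ for $k<n$. This proves (7).

For $\beta=2$, the case $k=1$ gives $\operatorname{res}U=0$. With $a_0=-1$, this says $U=v+D\chi$. In both cases, then, $dU=dv+D^\beta(\chi\delta)$. The leading part of $L$ is $\mathcal KD^{-\beta-1}$ with $\mathcal K$ as in (6), and (8) gives $\mathcal L\mathcal K=\mathcal KD^n$. The indicial roots of $\mathcal K$ are $1,\dots,\beta,h$ with $h\neq0$, so $h$ is an integer greater than $\beta$. ∎

This proves the last assertion of the theorem.

### B. The single compatibility condition

From now on $U=v+D^{\beta-1}\chi$. Let $R=\mathbb C\{p,v\}$, and let $[f]$ denote the $D$-stable ideal generated by $f$.

Given $H\in\mathbb C\{u\}$ and $C\in R$, let $\partial$ be the derivation of $R[\chi]$ that commutes with $D$, sends $v$ to $H[v]$, and acts on $\chi$ and $p$ as $\partial_t$ does in (3). A $D$-stable ideal $J\subset R$ *carries* $H$ if, for some $C$,
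$$\partial J\subset J,\qquad H[U]\equiv H[v]+D^\beta(C\chi)\pmod J.\tag{9}$$
The flows carried by $J$ form a Lie algebra, since the commutator of two such derivations has the same form.

Suppose $[f]$ carries $F$, where $f$ is linear in its highest derivative of $p$ with a constant coefficient. Then the truncation is valid. Indeed, for any seed $v$, the system $f=0$, $p_t=\partial p$ is Frobenius-integrable, and so is $\phi_{xx}=p\phi_x$, $\phi_t=C\phi_x$.

The pole moves with velocity $-C$. So for $f\in R[\chi]$ with expansion $\sum f_jX^j$,
$$(\partial-CD)f_j=\text{the coefficient of }X^j\text{ in }\partial f-Cf_X,\tag{10}$$
where the factor $C$ is frozen at $X=0$.

**Lemma 2.** *Under the hypotheses of Lemma 1, the algebraic relations among the $W_j$ in $E$ are the multiples of one polynomial*
$$\mathcal E=W_{h-2}+(\text{polynomial in earlier }W_j),$$
*whose terms have weight at most $h-1$. The ideal $[\mathcal E]$ carries $F$.*

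*Proof.* The polar part of $F[U]=U_t$ is that of $CU_X$ with $C$ frozen. Thus $C$ is a constant multiple of the coefficient of $X^{-\beta-1}$ in $F[U]$, and all other polar coefficients vanish in $E$.

Write $\mathcal Lx^\sigma=\ell(\sigma)x^{\sigma-n}$ and $\kappa(\sigma)=(\sigma-h)\prod_{i=1}^\beta(\sigma-i)$. By (6),
$$\ell(\sigma-\beta-1)\,\kappa(\sigma)=\sigma(\sigma-1)\cdots(\sigma-n+1)\,\kappa(\sigma-n).$$
The right side has only simple roots. Putting $\sigma=h$ shows that $h\le n+\beta$, that $h\ne n$, and that $\ell(h-\beta-1)\ne0$. So the coefficient of $X^{h-\beta-1-n}$ in $F[U]$ vanishes in $E$, and it is a nonzero multiple of a polynomial $\mathcal E$ of the stated form.

By (4) and (6), the differentials $dW_j$ with $j\ne h-2$ are obtained from $dv$ by operators of distinct orders. They are therefore $E$-linearly independent, and these $W_j$ are algebraically independent. Hence $\mathcal E$ generates all relations.

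The vanishing polar coefficients are thus multiples of $\mathcal E$. They determine the coefficients of the positive powers of $\chi$ triangularly, which gives the congruence in (9). By (10), $(\partial-CD)\mathcal E$ is congruent modulo $[\mathcal E]$ to a polynomial in the $W_j$. That polynomial vanishes in $E$, so it is a multiple of $\mathcal E$. ∎

Put $\mathcal E_0=\mathcal E^{\rm top}$. The $D^k\mathcal E$ can be used to eliminate $D^{k+h-2}p$ without raising weights. Hence, if $[\mathcal E]$ carries $H$, then $[\mathcal E_0]$ carries $H^{\rm top}$.

We shall also use Conte's invariant variables [5]:
$$y=\chi-\tfrac12p,\qquad q=\tfrac14p^2-\tfrac12p_x,\qquad r=v+\tfrac12D^{\beta-1}p.$$
They satisfy $y_x=q-y^2$, $U=r+D^{\beta-1}y$ and $R=\mathbb C\{r,q\}[p]$, and
$$\partial y=D(Cy-\tfrac12C_x),\qquad \partial q=-\tfrac12C_{xxx}+2qC_x+q_xC.\tag{11}$$
All the $W_j$, and hence $C$, lie in $\mathbb C\{r,q\}$. So does $\partial r$, modulo the carrying ideal $[\mathcal E]$ or $[\mathcal E_0]$, because it is the coefficient of $y^0$ in $H[U]-D^{\beta-1}\partial y$.

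## III. The compatibility test in arbitrary order

### A. The Burgers and Möbius-invariant families

Let $\beta=1$, and suppose first that the $W_j$ are algebraically independent. Then the congruence in (9) holds with $J=0$. Setting $v=0$ gives $F[\chi]-F[0]=D(C\chi)$ with $C\in\mathbb C\{p\}$.

Since $p=\chi+\chi_x/\chi$, we have $C\chi\in\mathbb C\{\chi\}[\chi^{-1}]$. Differentiation increases the order of a pole at $\chi=0$, so in fact $C\chi=G[\chi]$ with $G\in\mathbb C\{u\}$. Write $G$ as a polynomial in the variables $(D+u)^k1$, $k\geq1$. We have $(D+\chi)^k1=\chi\,(D+p)^{k-1}1$, and the $(D+p)^j1$ with $j\ge1$ are algebraically independent. So $G$ is linear in these variables, which gives family 1.

Conversely, $u=\psi_x/\psi$ linearizes family 1 to $\psi_t=\sum c_kD^k\psi+c_0x\psi$. If $\psi_2$ corresponds to the seed and $\psi_1$ is a second solution, take $\phi=\psi_1/\psi_2$.

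Next let $h=2$. Then $\mathcal E=r-\text{const}$, and a shift of $u$ makes $\mathcal E=r$. By (9) and (11), $[r]$ carries $F$ exactly when $F[y]=D(Cy-C_x/2)$ with $C\in\mathbb C\{q\}$. This is family 2, with $Q=-C/2$, and its truncation is valid.

### B. Dominant parts of KdV type

Now let $h\ge3$. In this subsection $F$ stands for $F^{\rm top}$. Put $\alpha=2/h-1$ and
$$Z=D^{2-\beta}r-\alpha q-\mu r^2,$$
where $\mu$ is a constant, equal to zero if $\beta=2$.

**Lemma 3.** *For a suitable $\mu$ we have $\mathcal E_0\in[Z]$. The ideal $[Z]$ then carries every nonconstant homogeneous flow carried by $[\mathcal E_0]$.*

*Proof.* Let $s=r$ if $\beta=1$, and $s=q$ if $\beta=2$. Then $\mathbb C\{r,q\}=\mathbb C\{s,Z\}$. By (4), up to a constant factor,
$$\mathcal E_0=D^{h-3}Z+\Lambda+(\text{nonlinear terms containing }Z),$$
where $\Lambda\in\mathbb C\{s\}$ has no linear term. For $\beta=1$, choose $\mu$ so that $\Lambda$ does not contain $sD^{h-3}s$.

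Suppose that $\Lambda\ne0$, and let $\Lambda_d$ be its part of lowest degree $d\geq2$. Give $s$ degree 1 and $Z$ degree $d$. For the flow $F$, write
$$\partial Z\equiv\varkappa D^nZ+\Lambda'+(\text{nonlinear terms containing }Z),\qquad\Lambda'\in\mathbb C\{s\}.$$
In the identity $\partial\mathcal E_0\equiv0$, eliminate $D^{j}Z$ for $j\ge h-3$.

The terms of degree less than $d$ show that $\Lambda'$ has no terms of such degree. In particular it has no linear term. Modulo the linear part of $Z$, the linear part of $D^{2-\beta}s$ is a nonzero multiple of $D^{2-\beta}v$. Hence $\partial s=D^ns+$ terms of higher degree.

We express the terms of degree $d$ through symbols [8], representing $D^{k_1}s\cdots D^{k_d}s$ by the symmetrization of $\xi_1^{k_1}\cdots\xi_d^{k_d}$. With $\Sigma=\xi_1+\dots+\xi_d$, they give
$$\Sigma^{h-3}\hat\Lambda'_d+\big(\xi_1^n+\dots+\xi_d^n-\varkappa\Sigma^n\big)\hat\Lambda_d=0.$$
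The bracket is not divisible by $\Sigma$ if $d\ge3$, and is not divisible by $\Sigma^2$ if $d=2$. But $\hat\Lambda_d$ has degree $h-1-d\beta$. This forces $d=2$ and $\beta=1$.

Then $\hat\Lambda_2$ is symmetric of degree $h-3$ and divisible by $\Sigma^{h-4}$ (a vacuous condition if $h=3$). So it is a multiple of $\Sigma^{h-3}$, which our choice of $\mu$ excludes. Thus $\Lambda=0$.

For any nonconstant homogeneous flow carried by $[\mathcal E_0]$, write $\partial Z\equiv\Lambda'\pmod{[Z]}$ with $\Lambda'\in\mathbb C\{s\}$. If $\Lambda'\neq0$, the condition $\partial\mathcal E_0\in[Z]$ says that $D^{h-3}$ kills its part of lowest degree. This is impossible, since $\Lambda'$ has positive weight. ∎

We now work in $R/[Z]=\mathbb C\{v\}[p]$, where $Z=0$ is the Riccati equation
$$p_x=Bp^2+ap+e,\qquad B=\tfrac h4(\alpha+\mu),\quad a=h\mu v,\quad e=h\mu v^2-hD^{2-\beta}v.\tag{12}$$
For a carried flow $H$, put $\Xi=(D+p)C$ and $\pi=\partial p=D\Xi$. Applying $\partial$ to (12) gives
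$$(D-2Bp-a)\pi=h\mu(p+2v)H-hD^{2-\beta}H.\tag{13}$$
If $\Phi_x=p\Phi$, the terms of (9) linear in $\chi$ give
$$H_*[v]\,D^{\beta-1}\Phi=D^{\beta-1}(\Xi\Phi).\tag{14}$$
This is the residual symmetry of [14].

**Lemma 4.** *We have $\mu=0$ and $h\in\{3,4,6\}$. If $\beta=1$, then $F$ is not a total derivative.*

*Proof.* Take $H=F$, and suppose first that $B\ne0$. If $\Xi$ had degree $k\ge2$ in $p$, with leading coefficient $\Xi_k$, the left side of (13) would have leading term $k(k-1)B^2\Xi_kp^{k+2}$. So $\Xi=\Xi_1p+\Xi_0$. Both coefficients have positive weight and vanish at $v=0$.

At $v=0$, take $p=\nu/x$ and $\Phi=x^\nu$, with $\nu=-1/B$. Then (14) reads $D^{n+\beta-1}x^\nu=0$. Therefore
$$B=0\quad\text{or}\quad -1/B\text{ is a positive integer}.\tag{15}$$

Let $\beta=1$ and $\zeta=p+hv$. Then $\zeta_x=A_0v^2+A_1v\zeta+B\zeta^2$, with $A_0=h(Bh-\mu(h-1))$. If $A_0=0$, the formula for $B$ gives $B=(h-1)/(h-2)$, contrary to (15). So $A_0\neq0$.

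Give $v$ degree 1 and $\zeta$ degree 2. Since $\partial\zeta=D\Xi+hF$, the terms of degree 2 in $D\partial\zeta=\partial\zeta_x$ give
$$D^2\Xi^{(2)}+hDF^{(2)}=2A_0\,vD^nv.$$
Here $\Xi^{(2)}\in\mathbb C\{v\}$, because $\Xi$ has weight $n>1$. As $\xi_1^n+\xi_2^n$ is not divisible by $(\xi_1+\xi_2)^2$, the polynomial $F$ is not a total derivative.

On the other hand, $\mu F$ is a total derivative:

* If $B\ne0$, write $\pi=\pi_2p^2+\pi_1p+\pi_0$, so that $\pi_2=B\Xi_1$ and $\pi_0=D\Xi_0+e\Xi_1$. The coefficient of $p$ in (13) gives $h\mu F=D(\pi_1-2B\Xi_0)$.
* If $B=0$, then $\mu=-\alpha\neq0$. A leading term $\pi_kp^k$ with $k\ge2$ would satisfy $D\pi_k+(k-1)a\pi_k=0$, which has no nonzero polynomial solution. So $\pi$ is affine in $p$, and $h\mu F=D\pi_1$.

Hence $\mu=0$. For either $\beta$ we now have $B=(2-h)/4$, and (15) says that $h-2$ divides 4. ∎

**Lemma 5.** *The nonconstant homogeneous flows carried by $[\mathcal E_0]$ are exactly the multiples of $K_k[u]$ if $\beta=2$, and of $G_k[u_x]$ if $\beta=1$, in the hierarchy labeled $h$. Moreover,*
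$$\mathcal E_0=W_1\ \ (h=3),\qquad \mathcal E_0=W_2\ \ (h=4),\qquad \mathcal E_0=W_4+W_1W_2\ \ (h=6).\tag{16}$$

*Proof.* By (F2), $[Z]$ carries these flows. For $\beta=1$ one uses $\partial r=\alpha D^{-1}\partial q$, which lies in $\mathbb C\{q\}$. The expansion of $y$ has coefficients $q/3$, $q_x/4$ and $(q_{xxx}-qq_x)/36$ at $X$, $X^2$ and $X^4$. So the polynomials (16) vanish when $Z=0$. Lemma 2, applied to these flows at the generic solution of $Z=0$, shows that (16) is the only relation of its weight and that $[\mathcal E_0]$ carries the flows. The case $k=1$ is trivial.

Conversely, let $H$ be nonconstant, homogeneous and carried by $[Z]$, with lowest-degree part $H_d$. By (13), $H$ is not a multiple of $v$, so $\Xi$ has positive weight. Take $v=\sum\epsilon_ie^{\xi_ix}$ with $\xi_i>0$, and solve (12) in power series without constant term. Then
$$\Phi=\exp D^{-1}p=1-hD^{-\beta}v+\cdots,\qquad \Xi=-hD^{-\beta}H_d+\cdots,$$
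the second formula following from (13).

Suppose that $\beta=2$ or $\partial H/\partial v=0$. The terms of degree $d$ in (14) give $\sum1/\xi_i=1/\sum\xi_i$ identically in $d$ variables. Hence $d=1$.

If $\beta=1$, the terms of degree at most 1 in (14) show that $\partial H/\partial v$ has no constant or linear term. The ideal $[Z]$ is invariant under constant shifts of $v$, so it carries every $\partial^jH/\partial v^j$. If $\partial H/\partial v\neq0$, the last nonzero such derivative contradicts the preceding paragraph. Thus $H$ depends only on the derivatives of $v$.

Finally, the commutator of $H$ with $T$, or with its potential form, is carried and has no constant or linear term. It therefore vanishes, and (F1) applies. ∎

### C. Lower-order terms

We return to the full polynomial $F$. By (7) and Lemma 2, the residues of $F$ and of the $\rho_k$ with $k<n$ are multiples of $\mathcal E$. The residues and canonical densities needed below are listed in the Appendix.

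We test densities on the kinks $W_X=-(W-k_1)(W-k_2)$. For these,
$$W_0=\tfrac12(k_1+k_2),\quad W_1=\tfrac1{12}(k_1-k_2)^2,\quad W_2=W_4=0,\quad W_3=-\tfrac15W_1^2.$$
On a kink, a density $\rho[W]$ is a polynomial in $W$, and multiples of $(W-k_1)(W-k_2)$ are total derivatives. Hence
$$\operatorname{res}\rho[W]=\frac{\rho(k_1)-\rho(k_2)}{k_1-k_2},\tag{17}$$
where $\rho(k)$ is the value at the constant function $k$.

**Lemma 6.** *The polynomial $\mathcal E$ is obtained from $\mathcal E_0$ by a shift $W_1\mapsto W_1+b$.*

*Proof.* By Lemma 5, either $n>h$, or $n=h-1\in\{3,5\}$.

*Case $n>h$, $\beta=2$.* For $h=3$ there is nothing to prove. For $h=4,6$, the density $\rho_{h-1}$ has a nontrivial top part of weight $h$, so its residue is a nonzero constant multiple of $\mathcal E$. Modulo total derivatives, its lower terms are multiples of $1$, $u$ and, for $h=6$, $u^2$. Since $\operatorname{res}U^2=-4W_2$, the claim follows.

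*Case $n>h$, $\beta=1$.* We need a density $\rho$ whose top part is nontrivial, lies in $\mathbb C\{u_x\}$, and has weight 6 for $h=3,4$ or weight 8 for $h=6$. Take $F$ if $n$ is 5 or 7, respectively, and take $\rho_5$ or $\rho_7$ for larger $n$.

Write $\operatorname{res}\rho=\Theta\mathcal E$. The residue of $\rho^{\rm top}$ is nonzero and does not involve $W_0$. By weights, $\Theta^{\rm top}$ is a nonzero multiple of $W_2$ for $h=3$, and of $W_1$ for $h=4,6$. If $\mathcal E'$ is the top part of $\mathcal E-\mathcal E_0$, then
$$\Theta^{\rm top}\mathcal E'\equiv\operatorname{res}\rho'\pmod{\mathcal E_0}\tag{18}$$
for a homogeneous density $\rho'$.

For $h=3$, we must exclude $\mathcal E'\propto W_0$. In that case $\rho'$ is a combination of $u^5$ and $uu_x^2$. The monomials $W_0^4$ and $W_3$ in (18) force $\rho'=0$, a contradiction.

For $h=4,6$, restrict to kinks. The top part of a nonzero divided difference (17) does not vanish at $k_1=k_2$, whereas $\Theta^{\rm top}$ does. So $\mathcal E$ vanishes on all kinks. For $h=4$ this gives $\mathcal E=W_2$.

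For $h=6$, it shows that $\mathcal E-\mathcal E_0$ is a combination of $W_0W_2$, $5W_3+W_1^2$ and $W_2$. If $\mathcal E'$ has weight 4, then $\rho'$ is a combination of $u^7$, $u^3u_x^2$, $uu_{xx}^2$ and $uu_x^3$. The monomials $W_0^6$, $W_0^3W_2$, $W_5$ and $W_2^2$ in (18) force $\rho'=0$, a contradiction. Hence $\mathcal E=\mathcal E_0+bW_2$.

*Case $n=h-1$.* We begin with an observation. Suppose that $G[W]$ has at most a double pole for every series $W$. Putting $W=\psi_x/\psi$, we get $G=\psi^{-2}\,\mathsf B(D_1,D_2)\,\psi\cdot\psi$ for a symmetric polynomial $\mathsf B$. The symbol $\omega(\xi)$ of $G_*$ at the constant $k$ satisfies
$$\xi\,\omega(\xi)=2\mathsf B(k+\xi,k)-2\mathsf B(k,k).$$
If $\omega$ is independent of $k$, then $\mathsf B$ is a multiple of $\xi_1+\xi_2$ plus an even polynomial in $\xi_1-\xi_2$. In weights up to 6, $G$ is then a combination of $1$, $W$ and the Hirota expressions
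$$w,\qquad w_{xx}+6w^2,\qquad w_{4x}+30ww_{xx}+60w^3,\qquad\text{where } w=W_x.\tag{19}$$

Let $\beta=1$. Relations of weight below $n=h-1$ are identities. So $F[W]$ has at most a double pole, and $\operatorname{res}\rho_k$ vanishes identically for $k<n$. By (17), each $\rho_k$ takes the same value at all constants. These values determine the symbol of $F_*$ at constants triangularly, so the observation applies. Thus $u_x$ satisfies an equation with $\beta=2$ and the same $\mathcal E$.

Let $\beta=2$. Write $F=DG+Y+e_1u+e_0$, where $Y$ is a multiple of $u^2$ if $n=3$, and a combination of $u_x^2,u^3,u^2$ if $n=5$. Then $\operatorname{res}Y=0$ in $E$. If $Y\ne0$, we conclude as in the first case.

If $Y=0$, then $G[W_X]$ has at most a double pole, so $G$ is a combination of the expressions (19). After a shift of $u$, we may assume that $G=G_n+c_1u$. The coefficient of $X^{-2}$ in $F[U]$ gives $\operatorname{res}G_n=-e_1$. Modulo total derivatives, $G_3\equiv6u^2$ and $G_5\equiv-30(u_x^2-2u^3)$. So $\operatorname{res}G_n$ is a nonzero multiple of $\mathcal E_0$, and it remains to show that $e_1=0$.

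By (10), $\operatorname{res}\partial_tG_n=0$. The flow $DG$ conserves $G_n$, so $\operatorname{res}\,G_{n*}(e_1u+e_0)=0$. For $n=3$, this reads $-2e_1^2=0$. For $n=5$, its top part is $-720e_1(W_4+3W_1W_2)$, which is a multiple of $\mathcal E_0$ only if $e_1=0$. ∎

*End of the proof of the theorem.* By Lemmas 5 and 6, $[\mathcal E]$ carries all flows $K_k[u+b]$ if $\beta=2$, and all flows $G_k[u_x+b]$ if $\beta=1$. Subtract a combination of them from $F$ so that the remainder $H$ has least weight.

If $H$ were nonconstant, $[\mathcal E_0]$ would carry $H^{\rm top}$, and Lemma 5 would let us lower the weight. So $H$ is a constant. A nonzero constant is carried exactly when $\mathcal E$ is invariant under shifts of $v$. This holds always for $\beta=1$, and only for $h=4$ when $\beta=2$.

We obtain families 3 and 4. Conversely, these families are carried by $[\mathcal E]$, so their truncations are valid. ∎

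### D. Non-integrable equations and other truncation levels

For $\beta\ge2$, the theorem proves the pattern observed in [9]: a valid truncation implies integrability, and only the constant level works. (The constant $c_0$ in the KdV case is removed by $u\mapsto u+c_0t$, leaving a time-dependent combination of KdV flows.) In particular, every truncation is rigid for the KdV–Burgers equation with nonzero viscosity, and for the Fisher, Kuramoto–Sivashinsky and Kawahara equations.

For $\beta=1$ the pattern fails, and the theorem says exactly where. Families 1 and 3 are integrable, so every non-integrable equation with a valid truncation lies in family 2. This is the class $\phi_t/\phi_x=C[q]$ considered in [2,7], in which $q$ is $-\frac12$ times the Schwarzian derivative of $\phi$.

The choice $Q=q$ gives the modified KdV equation. The choice $Q=q_x$ gives
$$u_t=\big(u_{xxx}+2u_x^2-4u^2u_x\big)_x,\tag{20}$$
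whose truncation is valid for every seed. However, (20) has a second balance $u\sim-3/(2x)$, with resonance polynomial $(j+1)(j-4)(j^2-7j+15)$. It therefore fails the Painlevé test. It also has no higher polynomial symmetries, since the only even-order equations of this weight on the list in [8] are Burgers flows, and (20) is not one.

Other levels can also be free when $\beta=1$. By Lemma 1, level 0 is free exactly for family 1 with $c_0=0$, where it is the Cole–Hopf transformation. Level 2 is free for family 3, because $U+(\phi+c)-\phi$ is again a solution.

## IV. The algorithm

Lemma 2 replaces the unbounded recursion of [9] by the following test. If $\beta\ge3$, reject. Otherwise do the following for each nonzero root $a_0$ of the leading-order equation.

1. Scale $u$ so that $a_0=(-1)^{\beta-1}$. Substitute $U=D^{\beta-1}W$, with indeterminate coefficients $W_j$, into $F$.
2. Read $C$ from the coefficient of $X^{-\beta-1}$. If all other polar coefficients vanish identically, accept; the equation is in family 1.
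3. Otherwise let $\mathcal E$ be the most singular nonzero one. Discard this $a_0$ unless $\mathcal E$ has weight at most 5, is linear in its last variable with a constant coefficient, and divides the remaining ones.
4. Define $\dot W_j$ by equating the regular parts of $D^{\beta-1}\sum\dot W_jX^j$ and $F[U]-CU_X$. Accept if $\mathcal E$ divides $\sum_j\dot W_j\,\partial\mathcal E/\partial W_j$.

Reject if no $a_0$ is accepted.

If step 4 accepts, the proof of Lemma 2 shows that $[\mathcal E]$ carries $F$, so the truncation is valid. Conversely, Lemmas 2 and 4 show that every free truncation is accepted. Step 4 is the only cross-differentiation, and only $W_0,\dots,W_{n+4}$ enter the computation.

## V. Conclusions & Future Challenges

We have classified the equations (1) with a WTC auto-Bäcklund transformation, in all orders and with arbitrary lower-order terms. The truncation is a sound integrability criterion in this class once the explicit family 2 is set aside. A single arbitrary function in the solution of the truncated system at level $\beta$ already guarantees a transformation for every seed.

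The theorem does not cover non-evolutionary equations, such as the Benjamin–Bona–Mahony and $\phi^4$ models treated in [9]. Nor does it cover systems, or balances that omit the highest derivative. These, and truncations with two singular manifolds, remain open.

## Appendix: residues and canonical densities

For $W=X^{-1}+\sum W_jX^j$, direct multiplication gives
$$\begin{aligned}
&\operatorname{res}W_X^2=-4W_2,\qquad \operatorname{res}W_{XX}^2=48W_4,\qquad \operatorname{res}W_X^3=12(W_4-W_1W_2),\\
&\operatorname{res}W_{XXX}^2=-1440W_6,\qquad \operatorname{res}W_XW_{XX}^2=48(W_1W_4+W_2W_3-2W_6),\\
&\operatorname{res}W_X^4=-24W_6+48W_1W_4+72W_2W_3-24W_1^2W_2,\\
&\operatorname{res}WW_X^2=-5W_3-W_1^2-4W_0W_2,\\
&\operatorname{res}WW_{XX}^2=84W_5+12W_2^2+24W_1W_3+48W_0W_4,\\
&\operatorname{res}WW_X^3=14W_5-6W_2^2-6W_1W_3-2W_1^3+12W_0(W_4-W_1W_2).
\end{aligned}$$
Also, $\operatorname{res}W^k$ contains $kW_0^{k-1}$, and $\operatorname{res}W^3W_X^2$ contains $-4W_0^3W_2$. The first three lines show that every nontrivial homogeneous density of weight 4, 6 or 8 in $\mathbb C\{W_X\}$ has a nonzero residue.

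It remains to show that the canonical densities used in Lemma 6 are nontrivial. Each hierarchy has a homogeneous recursion operator $\mathfrak R$ [15], of order $m=2$ for KdV and $m=6$ for SK and KK. At constant $u$, its symbol is $\xi^2+8u$ for KdV. It is $(\xi^2+\tau)^2(\xi^2+4\tau)$ for the others, with $\tau=6u$ for SK and $\tau=3u$ for KK.

The operator $[K_{n*},\mathfrak R]=\partial_t\mathfrak R$ has order at most $m-2$. If $K_{n*}-\mathfrak R^{n/m}$ has order $j$, its leading coefficient is nonconstant by homogeneity, so this commutator has order $j+m-1$. Hence $j<0$, and $\rho_k=\operatorname{Res}\mathfrak R^{k/m}$ for $k<n$.

At constant $u$, this residue is nonzero for KdV and every odd $k$. For SK and KK, it equals $\frac53\tau^3$ when $k=5$ and $\frac73\tau^4$ when $k=7$. These densities are therefore not total derivatives. Passing to the potential form conjugates $K_{n*}$ by $D$, which changes $\rho_k$ only by a total derivative.
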